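\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\gb}{\bar g}
\newcommand{\nb}{\bar\nabla}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Ms}{\mathsf M}
\numberwithin{equation}{section}

\begin{document}

\title{Spontaneous contraction of holonomy under the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\geq 6$, we construct a smooth complete solution to the Ricci flow whose holonomy group contracts from $SO(n)$ to $SO(4)$ in finite time. The solution is locally irreducible until that time and splits off a flat factor from then on. For any given $\varepsilon>0$, its curvature can be made to grow no faster than the power $2+\varepsilon$ of the distance. Thus the curvature bound in Kotschwar's non-contraction theorem can be neither removed nor replaced by a growth bound with any exponent greater than two.
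\end{abstract}
\maketitle

\section{Introduction}

Let $(M^n,g(t))$ be a smooth solution to the Ricci flow
\begin{equation}\label{rf}
\partial_t g=-2\Rc(g).
\end{equation}
In the classical category of solutions, the behavior of the restricted holonomy group $\Hol^0(g(t))$ is completely understood.

\begin{theorem*}[Hamilton \cite{H}, Kotschwar \cite{K1}]
If $g(t)$ is complete and has uniformly bounded curvature on $M\times[0,T]$, then the conjugacy class of $\Hol^0(g(t))$ is independent of $t$.
\end{theorem*}

Hamilton observed that the group cannot expand, and the main theorem of \cite{K1} is that it cannot contract. Under the same hypotheses, Cook and Kotschwar \cite{CK} extended the conclusion to the full holonomy group, and Kotschwar \cite{K2} proved that the solution is analytic in time.

Forward in time, the curvature hypothesis has proved to be flexible. K\"ahler and product structures persist under suitable bounds of the form $|\Rm|\leq c/t$ \cite{HT}, \cite{C}. Huang and Peng \cite{HP} have recently proved short-time uniqueness among all complete solutions, for initial metrics with lower bounds on the Ricci curvature and injectivity radius. Backward in time, the results of \cite{K1}, \cite{CK}, and the version for conical ends in \cite{K3} all require bounded curvature. One is led to ask whether completeness alone, perhaps with a polynomial bound on the growth of the curvature, forbids a spontaneous splitting.

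Our main result is that it does not.

\begin{theorem}\label{main}
Let $n\geq 6$ and $\varepsilon>0$. There are a connected four-manifold $X$ and a smooth complete solution $g(t)$, $t\in[0,2]$, to \eqref{rf} on $M=X\times\mathbb T^{n-4}$ with the following properties.
\begin{enumerate}
\item For $0\leq t<1$, $\Hol(g(t))=\Hol^0(g(t))=SO(n)$.
\item For $1\leq t\leq 2$, $g(t)$ is the product of a metric on $X$ with a flat torus, and $\Hol(g(t))=\Hol^0(g(t))=SO(4)$.
\item For some $x_0\in M$ and $C<\infty$,
\[
|\Rm|(x,t)\leq C\bigl(1+d_{g(t)}(x,x_0)\bigr)^{2+\varepsilon}\quad\text{on } M\times[0,2].
\]
\end{enumerate}
\end{theorem}

\begin{corollary}
In dimensions $n\geq6$, a complete solution to \eqref{rf} may become reducible, and may acquire nonzero parallel vector fields, at an interior time of its interval of existence.
\end{corollary}

The solution is a multiply warped product over $X$. We obtain it from List's extension \cite{Li} of the Ricci flow, written here with a gauge vector field $\xi$:
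\begin{equation}\label{list}
\partial_t\gamma=-2\Rc(\gamma)+2\,df\otimes df+\mathcal L_\xi\gamma,\qquad \partial_tf=\Delta_\gamma f+\xi f.
\end{equation}
The map $f$ takes values in $\mathbb C$, and $df\otimes df$ is the pull-back of the Euclidean metric.

\begin{theorem}\label{null}
Let $\varepsilon>0$. There are $T_0>0$, a connected orientable manifold $X=Y^3\times S^1_\vartheta$, and a smooth complete solution of \eqref{list} on $X\times[0,2T_0]$ such that:
\begin{enumerate}
\item $f=\rho e^{i\vartheta}$, where $\rho(t)$ is a real function on $Y$, and $\rho(t)\equiv0$ if and only if $t\geq T_0$;
\item at each time, the curvature operator of $\gamma$ has rank at least five somewhere;
\item $f$, $\nabla f$, $\nabla^2f$, $\xi$, and the gradient of some fixed proper function on $X$ are uniformly bounded, and $|\Rm(\gamma)|\leq C(1+d_{\gamma(t)}(\cdot,x_0))^{2+\varepsilon}$.
\end{enumerate}
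\end{theorem}

The proof has several steps. In Section \ref{sec:red} we deduce Theorem \ref{main} from Theorem \ref{null} and describe the initial data. In Section \ref{sec:geo} we estimate the solutions of \eqref{list} for a whole convex set of initial values of $f$. The core of the paper is Section \ref{sec:obs}, where we prove an observability inequality for the conjugate heat equation of any of these solutions. Section \ref{sec:end} concludes by duality and a fixed-point argument.

We do not decide whether holonomy can contract in dimensions three to five or under quadratic curvature growth, nor whether a complete solution can become K\"ahler spontaneously.

\section{Motivation: a heat equation that forgets}

This section is informal and is not used in the proofs.

We need a small bounded solution of a heat equation that vanishes in finite time. Tychonoff's solutions grow much too quickly for this purpose. Bounded examples exist when the coefficients may be prescribed freely and change rapidly, as in Miller's example \cite{Mi}. Our coefficients must instead come from the flow.

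The flow does offer one source of rapid change. The tip of a thin cigar travels at a speed inversely proportional to its width, and it consumes the cigar at a time determined by the area. This is the mechanism of Topping's contracting cusps \cite{T} and of the flows of unbounded curvature of Giesen and Topping \cite{GT1}, \cite{GT2}; see also \cite{CW}. Following their idea, we attach infinitely many thin branches to a fixed spine. The $j$-th branch is consumed just before a time $t_j$, and $t_j\uparrow T$.

Initial data placed in a ``reservoir'' deep inside a branch act as a control on the rest of the manifold until the reservoir is consumed. For $f=\rho e^{i\vartheta}$, a short $\vartheta$-circle acts as a large potential, and we use this to shield each reservoir until it is needed. The $j$-th reservoir removes the low frequencies of $\rho$, and what remains decays very quickly on $[t_j,t_{j+1}]$. This alternation of control and dissipation is the strategy of Lebeau and Robbiano \cite{LR}. For the role of confining potentials in null controllability, see \cite{DM}.

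\section{Contraction of holonomy as a problem of null controllability}\label{sec:red}

\subsection{Reduction to Theorem \ref{null}}

\begin{proof}[Proof of Theorem \ref{main}]
Put $k=n-4\geq2$ and $f_l=\sqrt{2/k}\,\operatorname{Re}(e^{i\pi l/k}f)$ for $1\leq l\leq k$. Then $\sum df_l\otimes df_l=df\otimes df$. Let $F=\sum f_l$ and $\tilde g=\gamma+\sum e^{2f_l}dx_l^2$. We have
\[
\Rc(\tilde g)=\Rc(\gamma)-\nabla^2F-df\otimes df-\sum e^{2f_l}\bigl(\Delta f_l+\langle\nabla F,\nabla f_l\rangle\bigr)dx_l^2,
\]
so $\partial_t\tilde g=-2\Rc(\tilde g)+\mathcal L_{\xi-\nabla F}\tilde g$. By (3) of Theorem \ref{null}, the field $\nabla F-\xi$ generates diffeomorphisms of $X$. Pulling back by them gives a complete solution to \eqref{rf} with the required curvature growth.

Since $\mathfrak{so}(4)$ has no five-dimensional subalgebra, the holonomy algebra of $\gamma(t)$ is $\mathfrak{so}(4)$ for all $t$. As $X$ is orientable, this proves the assertion for $t\geq T_0$.

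Let $t<T_0$. A slice $X\times\{x\}$ is totally geodesic, and the unit normals $e_l=e^{-f_l}\partial_{x_l}$ are parallel along it. Hence the holonomy algebra of $\tilde g$ contains $\wedge^2TX$ at each point. Each $e^{f_l}$ is bounded and nonconstant on a complete manifold, so its Hessian is nonzero somewhere. The curvature operator sends $v\wedge e_l$ to a nonzero multiple of $(\nabla_v\nabla e^{f_l})\wedge e_l$. Taking brackets with $\wedge^2TX$, we see that the holonomy algebra contains $TX\wedge e_l$ at one point of the slice, and hence at all of them. These subspaces generate $\mathfrak{so}(n)$. Finally, we rescale so that $T_0=1$.
\end{proof}

\subsection{Parameters}

Let
\[
\delta=\min\{\varepsilon/2,1/100\},\qquad\beta=\delta/20,\qquad\eta=\alpha\beta/10,
\]
where $\alpha\in(0,1/5]$ is a numerical constant fixed in the proof of Lemma \ref{reservoir}. We then choose, in this order, $G$ large, $T$ small, and $N_1$ large. Constants $C,c>0$ may depend on $\delta$ and $G$, but not on $T$, $N_1$, or the indices $j$, $J$ below. The symbols $o(\cdot)$ and $\ll$ refer to the limit $N_1\to\infty$, uniformly in $j$ and $J$.

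Set $N_{j+1}=N_j^{1+\eta}$ and $t_j=T(1-\frac1{2j})$. With $N=N_j$, define
\begin{gather*}
\kappa=N^{1/2+2\eta},\quad L=(N/\kappa)^{2/3},\quad s_0=N^{-2\beta},\quad s_1=N^{-\beta},\quad t_*=t_j-s_0/2,\\
W_0(a)=\frac{\kappa^2a}{1+(a/L)^{30}},\qquad D=\int_1^\infty\sqrt{W_0(a)}\,da.
\end{gather*}
Then $cN\leq D\leq CN$. We attach the index $j$ to these quantities only when necessary.

\subsection{The initial data}

All angular coordinates have period $2\pi$. The $j$-th \emph{branch} carries the metric
\[
\gamma_0=dr^2+a^2d\theta^2+b^2dz^2+W_0(a)^{-1}d\vartheta^2,\qquad r\geq0.
\]
Here $a(r)=1$ for $r\leq 1/2$, $a=r$ for $2\leq r\leq N^2$, and $a=2N^2$ for $r\geq3N^2$. We require $0\leq a'\leq1$ and $|a^{(i)}|\leq C_i(1+r)^{1-i}$. We take $b=a^{-1-\delta}$, so that the $(r,z)$-surface becomes a thin cylinder, and we close this cylinder with a rescaled copy of a fixed smooth, convex, rotationally symmetric cap. The length of the cylinder is chosen so that
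\begin{equation}\label{area0}
\int_r^{\mathrm{tip}}b\,dr=2t_*+\delta^{-1}r^{-\delta}\qquad(2\leq r\leq N^2).
\end{equation}
The \emph{reservoir} of the branch is the region $N^{0.4}\leq r\leq N^{0.5}$.

Let $\Sigma$ be the surface consisting of a disc followed alternately by pairs of pants and flat cylinders. The disc and the pants carry fixed metrics, which are products near boundary circles of length $2\pi$. The \emph{spine} is $\Sigma\times S^1_z\times S^1_\vartheta$ with the metric $\gamma_0=g_\Sigma+dz^2+W^{-1}d\vartheta^2$. On the $j$-th pair of pants, $W$ is the constant $W_{0,j}(1)$, and on the disc it is $W_{0,1}(1)$. Along the cylinders $\log W$ is nondecreasing, with slope at most $G$ and uniformly bounded higher derivatives. The $j$-th cylinder has length
\[
20+G^{-1}\log\bigl(W_{0,j+1}(1)/W_{0,j}(1)\bigr).
\]

Attaching the $j$-th branch to the free boundary of the $j$-th pair of pants gives $(X,\gamma_0)$, where $X=Y\times S^1_\vartheta$. We also use the closed manifolds $X_J=Y_J\times S^1_\vartheta$ obtained by ending $\Sigma$ after the $J$-th pair of pants with a cylinder of length $20$ and a disc, on which $W$ is constant.

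Let $\rho_*$ be $e^{-2D_1}$ times a fixed nonzero smooth function, with values in $[0,1]$, supported in the first disc of $\Sigma$. A \emph{bump} in the $j$-th reservoir is a function of the form
\[
\pm e^{-D/10}\chi\bigl(|\cdot-x|\exp(2N^{1-\eta/2})\bigr).
\]
Here $x$ lies in the reservoir, $|\cdot-x|$ is distance in the Euclidean $(r,\theta)$-plane, and $\chi$ is a fixed cutoff equal to $1$ on $[0,1/2]$ and supported in $[0,1]$. The bumps are bounded in every $C^i$, uniformly in $j$ and $N_1$. Their closed convex hull $\Kc\subset C^\infty(X_J)$ is therefore compact. We will solve \eqref{list} with
\begin{equation}\label{data}
\gamma(0)=\gamma_0,\qquad f(0)=(\rho_*+\rho_1)e^{i\vartheta},\qquad\rho_1\in\Kc,
\end{equation}
and we regard $\rho_1$ as the control.

\section{The geometry of the solutions}\label{sec:geo}

We use Shi's local derivative estimates freely. This includes the version that holds up to $t=0$ when the derivatives of the initial curvature are bounded \cite[Chapter 14]{RF2}.

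\subsection{The evolution of a single branch}

Double a branch across $r=0$, and let $\gb(t)$ be the Ricci flow of the resulting metric on $S^2\times\mathbb T^2$. By symmetry, on the half $r\geq0$ we have
\[
\gb=d\sigma^2+b^2dz^2+a^2d\theta^2+\bar W^{-1}d\vartheta^2,
\]
where $\sigma$ is the distance from the tip. From now on $a$ and $b$ depend on time, while $r$ remains the initial coordinate. Put
\[
a_*(t)=\bigl(N^{-\delta}+(t-t_*)_+\bigr)^{-1/\delta}.
\]

\begin{proposition}\label{model}
The flow $\gb$ exists on $[0,2T]$. For a suitable $c$, the function $r_*=ca_*$ is at least $100$, and the following hold.
\begin{enumerate}
\item $a\geq1$, $|\nabla a|\leq1+Ca^{-2}$, $|\nabla\log\bar W|\leq C$, and $|\log(\bar W/W_0(a))|\leq Ca^{-2}$.
\item $a\leq Cr_*^2$, and $a\leq C(t-t_*)^{-1/\delta}$ for $t>t_*$.
\item $|\nabla^i\Rm|\leq C_ia^{(1+\delta)(2+i)}$. Where $r\leq r_*$, we have $|\nabla^i\Rm|\leq C_i$ and $a\leq2(1+r)$. For $t\leq t_*$ and $2\leq r\leq N^{0.7}$, we have $|\nabla^i\Rm|\leq C_ir^{-2-i}$.
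\item $b\geq c\min\{\sigma,(\max a)^{-1-\delta}\}$ and $\sigma\leq C(\max a)^{1+\delta}$, the maximum being taken at the given time.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove the estimates for as long as the flow exists in $[0,2T]$. Existence then follows from (3).

\emph{Step 1: evolution equations.} Let $\varphi_1=\log a$ and $\varphi_2=-\frac12\log\bar W$, and put
\[
u_i=\partial_\sigma\varphi_i,\quad E=u_1^2+u_2^2,\quad y=b_\sigma,\quad q_i=\frac{u_i}{b},\quad Z=\frac{1-y}{b^2},\quad\mathcal A=\int_0^\sigma b\,d\sigma.
\]
The functions $q_i$ and $Z$ are smooth at the tip. The curvature operator is diagonal, with sectional curvatures
\begin{equation}\label{sec}
K=-y_\sigma/b,\qquad-(\partial_\sigma u_i+u_i^2),\qquad-yq_i,\qquad-u_1u_2.
\end{equation}
Write $H_0=y/b+u_1+u_2$ and $\hat E=E+y^2/b^2$. On functions of $\sigma$ we have $\Delta=\partial_\sigma^2+H_0\partial_\sigma$. The Ricci flow equation says that $\varphi_1$, $\varphi_2$ and $\log b$ solve the heat equation and that $\partial_t\,d\sigma=(\partial_\sigma H_0+\hat E)\,d\sigma$. Differentiating, we obtain
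\begin{align}
(\partial_t-\Delta)u_i&=-\hat Eu_i,&(\partial_t-\Delta)y&=-2\tfrac yby_\sigma-Ey,\label{ev1}\\
(\partial_t-\Delta)q_i&=2\tfrac yb\partial_\sigma q_i-Eq_i,&(\partial_t-\Delta)Z&=2\tfrac ybZ_\sigma+y(q_1^2+q_2^2),\label{ev2}\\
(\partial_t-\Delta)E&=-2H^2,&(\partial_t-\Delta)\mathcal A&=-2+\textstyle\int_0^\sigma Eb\,d\sigma,\label{ev3}
\end{align}
where $H^2=\sum|\nabla^2\varphi_i|^2$. Up to diffeomorphisms, the metric on $S^2$ and the functions $\varphi_i$ solve List's system. For $S=2K-E$, List's identity \cite{Li} reads
\begin{equation}\label{S}
(\partial_t-\Delta)S=2\bigl|Kg_{S^2}-\textstyle\sum d\varphi_i\otimes d\varphi_i\bigr|^2+2\sum(\Delta_{S^2}\varphi_i)^2\geq S^2.
\end{equation}

\emph{Step 2: first consequences.} We have $y=1$ at the tip, and $y=q_i=0$ at $r=0$. The maximum principle gives
\[
1\leq a\leq2N^2,\quad b\leq a^{-1-\delta},\quad E\leq C,\quad K\geq-C,\quad0\leq y\leq C,\quad u_1\leq0.
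\]
Since $b_{\sigma\sigma}\leq Cb$, we also have $y/b\leq C(1+\sigma^{-1})$. Moreover,
\[
\partial_t(u_i^2d\sigma)=\bigl[\partial_\sigma(2u_i\partial_\sigma u_i+H_0u_i^2)-2(\partial_\sigma u_i)^2-\hat Eu_i^2\bigr]d\sigma,
\]
and so $\int E\,d\sigma\leq C$.

For real $p$ we have $(\partial_t-\Delta)a^p=-p^2u_1^2a^p$. Thus $a^p$ is a subsolution of the heat equation and $e^{Ct}a^p$ is a supersolution. As $|u_1|$ is a subsolution, we obtain first $|u_1|\leq e^{Ct}a^{-1}$ and then $|u_1|\leq a^{-1}+Cta^{-3}$. Next, $\log W_0$ has bounded second derivative as a function of $\log a$, so
\[
|(\partial_t-\Delta)\log(\bar W/W_0(a))|\leq Ca^{-2}.
\]
Comparison with $\pm Cta^{-2}$ completes the proof of (1).

\emph{Step 3: the position of the tip.} Let $\Xi=\mathcal A+2(t-t_*)$. Since $b$ increases with $\sigma$, \eqref{ev3} gives $0\leq(\partial_t-\Delta)\Xi\leq Ca^{-1-\delta}$. At $r=0$ we have $\Delta\Xi=0$, and hence $c\leq\Xi\leq C$ there. By \eqref{area0} and comparison,
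\[
\Xi\geq ca^{-\delta}-C(a/N^2)^\delta.
\]
Consequently $\mathcal A\geq ca^{-\delta}$ on the set $\{a\leq c_1a_*\}$, if $c_1$ is small. On this set $\sigma\geq\mathcal A/b\geq c$, and so $\hat E\leq C$.

On the same set, $-(\partial_t-\Delta)\hat E=2H^2+2|\nabla^2\log b|^2\geq c|\Rm|^2-C$ by \eqref{sec}. Therefore $F=(1+|\Rm|^2)^{1/2}+C\hat E$ satisfies $(\partial_t-\Delta)F\leq C-cF^2$. Because $a_*$ is nonincreasing, a standard nonincreasing cutoff $\chi$ of $a/(c_1a_*)$ satisfies $(\partial_t-\Delta)\chi\leq C$ and $|\nabla\chi|^2\leq C\chi$. The maximum principle applied to $\chi F$ gives $|\Rm|\leq C$ on $\{a\leq c_1a_*/2\}$.

In particular $|\partial_t\log a|\leq C$ on this last set. By continuity, and since $T$ is small, every point with $r\leq c_1a_*(t)/8$ stays in the set up to time $t$ and has $a\leq2(1+r)$. Shi's estimates now give the second assertion of (3), with $r_*=c_1a_*/16$. On the region $\{r\leq r_*\}$,
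\[
(\partial_t-\Delta)|\nabla^i\Rm|\leq C|\nabla^i\Rm|+C\sum_{0<l<i}|\nabla^l\Rm||\nabla^{i-l}\Rm|.
\]
For $t\leq t_*$ we have $r_*=cN$. The third assertion of (3) follows by induction on $i$, using on $\{r\leq2^{-i}r_*\}$ the barrier
\[
Ce^{Ct}\bigl(\langle r\rangle^{-2-i}+e^{\langle r\rangle-2^{-i}r_*}\bigr),\qquad\langle r\rangle=\sqrt{1+r^2}.
\]

We now know that $a\leq2$ and $b\geq c$ at $r=0$. Comparison therefore gives $\Xi\leq Ca^{-\delta}$. Evaluating at the tip, where $a$ is largest and $\mathcal A=0$, we find $a\leq C(t-t_*)^{-1/\delta}$ for $t>t_*$. Together with $a\leq2N^2$, this proves (2).

\emph{Step 4: the curvature near the tip.} Since $y\geq0$ and $a_\sigma\leq0$, the functions $e^{Ct}a^p$ with $p>0$ are also supersolutions for $\partial_t-\Delta-2\frac yb\partial_\sigma$. By \eqref{ev2},
\[
|q_i|\leq Ca^\delta,\qquad|Z|\leq Ca^{2+2\delta}.
\]
Thus $y\geq1/2$ as long as $b\leq c(\max a)^{-1-\delta}$. As $y\geq0$ and $\mathcal A\leq C$, this gives (4).

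On a compact time interval, choose a point at which $|\Rm|a^{-2-2\delta}$ attains its maximum $\mathsf R$, and let $\mathsf K$ be the value of $|\Rm|$ there. Suppose that $\mathsf R$ is large. We have $|\nabla\log a|\leq C$ and $|\partial_t\log a|\leq C\mathsf Ra^{2+2\delta}$. So $a$ changes by at most a factor of two on the backward parabolic neighborhood of radius $c\mathsf K^{-1/2}$, truncated at $t=0$ if necessary. Shi's estimates give $|\nabla\Rm|\leq C\mathsf K^{3/2}$ near the point. By \eqref{sec}, there is a $\sigma$-interval $I$ of length $c\mathsf K^{-1/2}$ on which either $|\partial_\sigma u_i|\geq c\mathsf K$ or $|y_\sigma|\geq c\mathsf Kb$.

The first alternative contradicts $E\leq C$. In the second, $y$ varies on $I$ by at least $c\mathsf K\int_Ib$. Since $0\leq y\leq C$, this forces $b\leq C\mathsf K^{-1/2}$ on $I$, so that $|1-y|=|Z|b^2\leq C/\mathsf R$. But then $\int_Ib\geq c/\mathsf K$, and $y$ varies by at least $c$, a contradiction. Hence $\mathsf R\leq C$. The derivative bounds in (3) follow from Shi's estimates at the scale $a^{-1-\delta}$.
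\end{proof}

The curvature at the tip is far too large for Gronwall's inequality to give stability. We use instead a positive supersolution for the linearized flow, in the spirit of Anderson and Chow \cite{AC}. For a symmetric two-tensor $h$, write
\[
\Rm(h,h)=\sum_{k\neq l}K_{kl}(h_{kk}h_{ll}-h_{kl}^2),
\]
where the $K_{kl}$ are the curvatures \eqref{sec}.

\begin{lemma}\label{U}
There are functions $U\geq1$ and $\varpi\geq0$ such that
\[
2\Rm(h,h)\leq\varpi|h|^2,\qquad(\partial_t-\Delta)U\geq(\varpi-C)U.
\]
The quantities $\varpi$, $U$, $|\nabla U|$ and $|\nabla^2U|$ are at most $C$ where $r\leq r_*$, and at most $Cr_*^C$ everywhere.
\end{lemma}

\begin{proof}
Let $U=S-C_0E+C_1$, with $C_1$ so large that $U\geq1$. Write $h=h'+h''$, where $h'$ is the block tangent to $S^2$. The mixed curvatures are bounded by $H+E$, and each term containing one of them has a factor from $h''$. Hence, for a numerical constant $C_2$,
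\[
2\Rm(h,h)\leq U|h'|^2+2C_2H|h||h''|+C|h|^2\leq\bigl(U+C_2^2H^2/U+C\bigr)|h|^2.
\]
Let $\varpi$ be the last factor and take $C_0=C_2^2$. By \eqref{ev3} and \eqref{S},
\[
(\partial_t-\Delta)U\geq U^2-CU+2C_0H^2\geq(\varpi-C)U.
\]
The bounds follow from \eqref{sec} and Proposition \ref{model}.
\end{proof}

\subsection{The coupled system}

We extend $\gb(t)$ to a reference metric on $X_J$, and likewise on $X$. It is the flow above on the part $r\geq2$ of each branch, it is $\gamma_0$ on the spine and on $r\leq1$, and a fixed cutoff interpolates in between. The error $\mathcal E=\partial_t\gb+2\Rc(\gb)$ vanishes where $r\geq2$ and is bounded with all its derivatives.

We impose DeTurck's gauge $\xi^m=\gamma^{kl}(\Gamma^m_{kl}-\bar\Gamma^m_{kl})$ in \eqref{list} and write
\[
h=\gamma-\gb,\qquad\Box=\partial_t-\gamma^{kl}\nb_k\nb_l.
\]
On each branch let $\nu=r_*\chi_0(r/r_*)$, where $\chi_0$ is smooth and concave, $\chi_0(x)=x$ for $x\leq1/2$, and $\chi_0$ is constant for $x\geq1$. Put $\nu=0$ on the spine. Then $\nu$ is nonincreasing in $t$, and Proposition \ref{model} gives $\nu\geq c\sqrt a$ for $r\geq2$.

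\begin{proposition}\label{coupled}
For all data \eqref{data}, the solution exists on $X_J\times[0,2T]$. It satisfies $|h|\leq1/2$ and
\[
|\nb^ih|+|\nb^i\partial_th|+|\nb^if|\leq C_ie^{-\nu/4}\qquad(i\geq0).
\]
\end{proposition}

\begin{proof}
While $h$ is small, Shi's formula for the Ricci--DeTurck operator \cite{Shi} gives $\Box f=0$ and
\[
\Box h=2\Rm(h)-\Rc\circ h-h\circ\Rc-\mathcal E+O\bigl(|\Rm||h|^2+|\nb h|^2+|\nb f|^2\bigr).
\]
Curvatures and norms here are those of $\gb$. In the evolution of $|h|^2$, the Ricci terms cancel against the time derivative of the norm, up to $O(|\mathcal E||h|^2)$. Extend $\varpi$ by a large constant where $r<2$ and on the spine. Kato's inequality gives
\begin{align*}
\Box|h|&\leq\varpi|h|+C\bigl(|\Rm||h|^2+|\nb h|^2+|\nb f|^2+|\mathcal E|\bigr),\\
\Box(|h|^2+|f|^2)&\leq-|\nb h|^2-|\nb f|^2+C\bigl(|\Rm||h|^2+|\mathcal E|\bigr).
\end{align*}
The first inequality also holds for the regularizations $(|h|^2+\epsilon^2)^{1/2}$ on the left, so the zeros of $h$ cause no difficulty. For $C_3$ large, $v=|h|+C_3(|h|^2+|f|^2)$ therefore satisfies
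\begin{equation}\label{v}
\Box v\leq(\varpi+C|\Rm|v)v+C|\mathcal E|.
\end{equation}

Let $\mathcal U=Ue^{-\nu}$ for $r\geq3$, and interpolate to $\mathcal U=1$ on $r\leq2$ and on the spine. Where $r\leq r_*$, the spatial derivatives of $U$ and $\nu$ are bounded. Where $r\geq r_*$, the function $\nu\geq r_*/2$ is constant in space. Since $\partial_t\nu\leq0$, Lemma \ref{U} gives
\[
(\partial_t-\Delta_{\gb})\mathcal U\geq(\varpi-C)\mathcal U,\qquad(1+|\Rm|)\mathcal U+|\nb^2\mathcal U|\leq C.
\]
Fix $\epsilon_0$ so small that $v\leq3\epsilon_0\mathcal U$ implies all the smallness required here and below. As long as this inequality holds, we have $|\Rm|v\leq C$ and $\Box\mathcal U\geq(\varpi-C)\mathcal U$. Also $|\mathcal E|\leq C\mathcal U$. For $C_4$ large, $\epsilon_0e^{C_4t}\mathcal U$ is thus a strict upper barrier for \eqref{v}. It exceeds $v$ initially, because on the $j$-th branch $|f(0)|\leq e^{-D/10}$ and $f(0)$ is supported in $r\leq2N^{1/2}$. If $2T\leq1/C_4$, we conclude that $v<3\epsilon_0\mathcal U$ throughout.

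The pair $(h,f)$ is now small in $C^0$. It solves a system with scalar principal part $\Box$ and quadratic growth in the gradient. The interior Bernstein estimates of \cite{Shi} and \cite{Si} use only this structure. We apply them at scale $1$ on the spine and at scale $a^{-1-\delta}$ on the branches. They bound all derivatives of $(h,f)$ by constants on the spine and by powers of $a$ on the branches, so the solution exists on $[0,2T]$. Interpolating with the bound $v\leq3\epsilon_0\mathcal U$, and using $\nu\geq c\sqrt a$, gives the stated decay of the spatial derivatives. The equation then gives that of $\partial_th$.
\end{proof}

The data are invariant under the rotations and reflections of $z$. They are equivariant under those of $\vartheta$, with $O(2)$ acting on $\mathbb C$. By uniqueness, $\gamma$ remains a warped product in $z$ and $\vartheta$, and $f=\rho e^{i\vartheta}$ with $\rho$ real and \emph{invariant}, that is, independent of $z$ and $\vartheta$. With $W=\gamma^{\vartheta\vartheta}$, we have
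\begin{equation}\label{rho}
\Box\rho+W\rho=0.
\end{equation}

We record three consequences of Propositions \ref{model} and \ref{coupled}. On the spine and for $r\leq20$, the difference $\gamma-\gamma_0$ is $O(T)$ in every $C^i$. For $r\geq2$ and all $t$,
\begin{equation}\label{rough}
|\nabla a|_\gamma\leq1+Ca^{-2},\qquad|\Box a|\leq C,\qquad|\log(W/W_0(a))|\leq Ca^{-2}.
\end{equation}
For $t\leq t_*$, $2\leq r\leq N^{0.7}$ and $i\leq2$, with norms and derivatives taken with respect to $\gamma_0$,
\begin{equation}\label{fine}
r^i|\nabla^i(\gamma-\gamma_0)|\leq C\sqrt T\,r^{-2},\qquad|\partial_t\gamma|+|\xi|+|\nabla\xi|+|\log(a/r)|\leq Cr^{-2}.
\end{equation}

\section{An observability inequality}\label{sec:obs}

\subsection{Notation and statement}

Fix one of the solutions in Proposition \ref{coupled}, and regard \eqref{rho} as a linear equation. Let $\psi$ be a smooth invariant solution on $X_J\times[0,t_{J+1}]$ of the adjoint equation
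\begin{equation}\label{adj}
-\partial_t\psi=\Delta_\gamma\psi-\operatorname{div}(\psi\xi)+\tfrac12(\operatorname{tr}_\gamma\partial_t\gamma)\psi-W\psi.
\end{equation}
Then $\int\rho\psi\,dV_\gamma$ is constant for every solution $\rho$ of \eqref{rho}. For $F\geq0$, Kato's inequality gives
\begin{equation}\label{kato}
\frac d{dt}\int|\psi|F\,dV_\gamma\geq\int|\psi|(\Box+W)F\,dV_\gamma.
\end{equation}

We use weights of Agmon's type \cite{Ag}. On each branch define $\Psi(a)$ by
\[
\Psi(1)=0,\qquad\Psi'=(1-N^{-0.1})\chi\sqrt{W_0},
\]
where $\chi$ is a cutoff equal to $1$ on $[2N^{0.2},N^{0.35}]$ and supported in $[N^{0.2},2N^{0.35}]$. Direct integration gives
\begin{equation}\label{Psi}
\Psi(a)\geq\int_1^a\sqrt{W_0}-CN^{0.9},\qquad\int_{N^{0.35}}^\infty\sqrt{W_0}\leq N^{0.9},\qquad\Psi(L)\geq\tfrac56D.
\end{equation}
For the last inequality, note that the integral of $\sqrt{x/(1+x^{30})}$ is at least $\sqrt2/3$ over $[0,1]$ and at most $2/27$ over $[1,\infty)$.

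On the support of $\chi$ we have $W_0\geq N^{0.8}$, $a^{-2}\leq N^{-0.4}$ and $|\Psi'|+|\Psi''|\leq C\sqrt{W_0}$. Hence \eqref{rough} implies
\begin{equation}\label{super}
(\Box+W)e^{\Psi(a)}\geq0,\qquad(\Box+W)e^{-\Psi(a)/2}\geq\tfrac12We^{-\Psi(a)/2}.
\end{equation}
Let $w=e^{-\Psi_k(a)/2}$ on the $k$-th branch and $w=1$ on the spine. Define
\[
B=\int|\psi|w\,dV_\gamma,\qquad A_k=B|_{t=t_k}\quad(1\leq k\leq J+1).
\]
By \eqref{kato}, $B$ is nondecreasing in $t$. For $t\geq t_k$, Proposition \ref{model}(2) gives $a\leq CN_k^{0.1}$ on the $k$-th branch, so $w=1$ there.

The aim of this section is the following estimate.

\begin{proposition}\label{obs}
Suppose that the maximum of $e^{-6D_k/5}A_k$ over $1\leq k\leq J+1$ is positive and is attained at an index $j\leq J$. Then, at some point $x$ of the $j$-th reservoir,
\[
|\psi(x,0)|\geq A_j\exp\bigl(-D_j-N_j^{1-\eta/2}\bigr).
\]
\end{proposition}

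For the rest of the section we fix this index $j$, write $A=A_j$, and use the backward time $s=t_j-t$. We regard $B$ as a nonincreasing function of $s$, so that $B(0)=A$. Unless we say otherwise, $r$ refers to the $j$-th branch. Put
\[
s_-=t_j-t_{j+1},\qquad R=N^{1/2-\beta-\eta},\qquad\Lambda=N^{1-\beta+3\eta}.
\]
Note that $N^{0.9}\ll\Lambda\ll N$.

We will show that if the conclusion fails, then $B$ drops by a factor $e^{-\Lambda/7}$ in the short time $2s_1$. We will then show that so sudden a drop is incompatible with the choice of $j$.

\subsection{Some preliminaries}

For $l\leq20$, let $\Omega_l$ be the union of the spine up to and including the $j$-th pair of pants, the first $l$ units of the next cylinder, the first $j-1$ branches, and the part $r\leq l$ of the $j$-th branch.

For $s\in[s_-,4s_1]$ and $k<j$ we have $t-t_k\geq cTj^{-2}$. So $w=1$ on $\Omega_{20}$ at these times. By Propositions \ref{model} and \ref{coupled}, a number $\mu=(j/T)^C$ bounds the following quantities on $\Omega_{20}$:
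\begin{itemize}
\item the curvature, $\xi$, $\partial_t\gamma$ and $\nabla\log W$, each with its first four derivatives;
\item the ratio $W/\kappa^2$ and the diameters of the first $j-1$ branches;
\item the reciprocal of the injectivity radius of the quotient $Y_J$.
\end{itemize}
Since $\log N_j=(1+\eta)^{j-1}\log N_1$, we have $\exp(\mu^C)=N^{o(1)}$ for every fixed $C$.

We view \eqref{adj} as an equation on $Y_J$ or, in the region covered by \eqref{fine}, on the $(r,\theta)$-annulus. In terms of the quotient metric $\hat\gamma$, it has the form $P\psi=0$, where
\begin{equation}\label{P}
Pu=\partial_su-\Delta_{\hat\gamma}u+Wu+P_1u,\qquad|P_1u|\leq\mathfrak b(|\nabla u|+|u|),\qquad|\partial_s\hat\gamma|\leq\mathfrak b^2.
\end{equation}
We may take $\mathfrak b=C\mu$ on $\Omega_{20}$ and $\mathfrak b=C/r$ on the annulus.

In both regions $W\leq N^2$. Interior parabolic estimates thus bound $|\psi|+|\nabla\psi|$ at a point by $N^C$ times the $L^1$ norm of $\psi$ on the preceding parabolic cylinder of radius $1/N$. We use this without comment to pass from integral bounds to pointwise ones. For example, $|\psi|+|\nabla\psi|\leq N^CB(s-N^{-2})$ on $\Omega_{15}$.

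\begin{lemma}\label{apriori}
For $s\geq s_0$,
\begin{align}
|\psi|+|\nabla\psi|&\leq A\exp\Bigl(CN^{0.9}-\int_1^r\sqrt{W_0}\Bigr)&&(3\leq r\leq2N^{0.6}),\label{ap1}\\
|\psi|+|\nabla\psi|&\leq A\exp\Bigl(CN^{0.9}-D-\frac{r^2}{32s}\Bigr)&&(\tfrac12N^{0.4}\leq r\leq2N^{0.6}).\label{ap2}
\end{align}
\end{lemma}

\begin{proof}
Choose $\ell(a)$ vanishing for $a\leq N^{0.36}$, with $0\leq\ell'\leq1$, $|\ell''|\leq1$, and $\ell\geq2a/3$ for $a\geq N^{0.39}$. Let $F=e^{\Psi+\lambda\ell}$ on the $j$-th branch and $F=w$ elsewhere. The supports of $\Psi'$ and $\ell'$ are disjoint. So \eqref{rough} and \eqref{super} give $(\Box+W)F\geq-2\lambda^2F$ whenever $\lambda=0$ or $\lambda\geq C$. At $s=0$ we have $F=w$. Hence
\begin{equation}\label{mass}
\int|\psi|F\,dV_\gamma\leq e^{2\lambda^2s}A\qquad(s\geq0).
\end{equation}
Now take $\lambda=0$ or $\lambda=r/(8s)\leq N^{0.7}$, and use \eqref{fine} and \eqref{Psi}.
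\end{proof}

The next lemma expresses the dissipation caused by the potential outside $\Omega_{10}$.

\begin{lemma}\label{absorb}
Let $I=[s-\kappa^{-1},s]\subset[s_-,4s_1]$ and $\Ms\geq Ae^{-\Lambda}$. Let $\Theta$ be a function on $I$ with $\Theta\leq\Lambda$ and $|\Theta'|\leq CN^{1+3\eta}$. Suppose that
\[
e^\Theta B\leq\Ms\ \text{ on }I,\qquad e^\Theta|\psi|\leq e^{-c\kappa}\Ms\ \text{ on }\Omega_{10}\times I.
\]
Then $e^{\Theta(s)}B(s)\leq\Ms/2$.
\end{lemma}

\begin{proof}
Outside $\Omega_{10}$ we have $W\geq c\kappa^2$, except on the sets $\{a\geq L_k\}$ in the branches with $k\geq j$. Such a set is empty for $t\geq t_k$. For $t\leq t_k$, apply \eqref{mass} to the $k$-th branch with $\lambda=0$. By \eqref{Psi} and the choice of $j$, the set contributes to $B$ at most
\[
e^{-3\Psi_k(L_k)/2}A_k\leq e^{-5D_k/4}A_k\leq e^{-D_k/20}e^{-6D/5}A.
\]
Thus \eqref{kato} and \eqref{super} give
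\[
\frac{dB}{ds}\leq-c\kappa^2B+C\kappa^2\Bigl(\int_{\Omega_{10}}|\psi|+e^{-D}A\Bigr).
\]
Integrating over $I$, we obtain
\[
B(s)\leq e^{-c\kappa}B(s-\kappa^{-1})+N\sup_{\Omega_{10}\times I}|\psi|+Ce^{-D}A.
\]
The oscillation of $\Theta$ on $I$ is $O(N^{1/2+\eta})=o(\kappa)$, and $\Lambda=o(D)$. The claim follows.
\end{proof}

\subsection{A weighted inequality}

We will apply the usual commutator argument for Carleman estimates four times, so we state it once. Given a smooth weight $\Phi$, put
\[
Q=|\nabla\Phi|^2+\partial_s\Phi-W,\qquad\Dc=\partial_s+2\nabla_{\nabla\Phi}.
\]

\begin{lemma}\label{carleman}
There is a numerical constant $C_*$ with the following property. Let $P$ be as in \eqref{P}. Let $u$ be smooth on $[s',s'']$, compactly supported in space, and zero at $s=s'$. Suppose that on the support of $u$ there are a smooth function $m$ and a positive function $\mathfrak c\geq C_*\mathfrak b^2$ such that
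\begin{gather}
4\nabla^2\Phi+2m\hat\gamma\geq\mathfrak c\,\hat\gamma,\label{c1}\\
\Dc Q-2mQ\geq1+C_*\Bigl(m^2+\mathfrak c^{-1}|\nabla(\Delta\Phi+m)|^2+\mathfrak b^2\bigl(1+|Q|+|\nabla\Phi|^2\bigr)\Bigr).\label{c2}
\end{gather}
Then
\[
\iint e^{2\Phi}u^2\leq2\iint e^{2\Phi}(Pu)^2+\int_{s=s''}|Q|e^{2\Phi}u^2.
\]
\end{lemma}

\begin{proof}
Let $v=e^\Phi u$. Then $e^\Phi(P-P_1)u=\mathcal Sv+\mathcal Tv$, where
\[
\mathcal Sv=-\Delta v-Qv,\qquad\mathcal Tv=\Dc v+(\Delta\Phi)v.
\]
In $L^2$ of space-time,
\[
\|\mathcal Sv+\mathcal Tv\|^2\geq2\langle\mathcal Sv,\mathcal Tv+mv\rangle-\|mv\|^2.
\]
After integration by parts, the right side equals
\begin{multline*}
\iint\Bigl[(4\nabla^2\Phi+2m\hat\gamma)(\nabla v,\nabla v)+(\Dc Q-2mQ-m^2)v^2+2v\langle\nabla(\Delta\Phi+m),\nabla v\rangle\Bigr]\\
+\int_{s=s''}\bigl(|\nabla v|^2-Qv^2\bigr)+O\Bigl(\iint|\partial_s\hat\gamma|\bigl(|\nabla v|^2+|Q|v^2\bigr)\Bigr).
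\end{multline*}
The left side is at most
\[
2\|e^\Phi Pu\|^2+6\iint\mathfrak b^2\bigl(|\nabla v|^2+(1+|\nabla\Phi|^2)v^2\bigr).
\]
The claim follows from the Cauchy--Schwarz inequality, \eqref{c1} and \eqref{c2}.
\end{proof}

\subsection{From the reservoir to the spine}

In the next three lemmas we assume that the conclusion of Proposition \ref{obs} fails. The first is a quantitative relative of the backward uniqueness theorem of Escauriaza, Seregin and \v Sver\'ak for a half-space \cite{ESS}. The gain on which the whole construction rests comes from the factor $s^{-\alpha}$ in its weight.

\begin{lemma}\label{reservoir}
For $R\leq r\leq2R$ and $s_1\leq s\leq3s_1$, we have $|\psi|+|\nabla\psi|\leq Ae^{-D-\Lambda}$.
\end{lemma}

\begin{proof}
On the region $N^{0.4}\leq r\leq2N^{0.6}$, $s_0\leq s\leq t_j$, take
\[
\Phi=Vr+\frac{c_0r^2}{2s},\qquad V=N^{(1-\eta)/2}s^{-\alpha},\qquad m=-\frac{c_0}s,\qquad c_0=\frac1{32}.
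\]
We first compute with the flat metric $dr^2+r^2d\theta^2$ and with $W=0$. The left side of \eqref{c1} is then at least $2c_0/s$. With $x=r/(Vs)$,
\[
\Phi_r=V(1+c_0x),\qquad Q=V^2\bigl((1+c_0x)^2-\alpha x-\tfrac12c_0x^2\bigr).
\]
Using $\Dc Q=\Phi_{ss}+4\Phi_r\Phi_{rs}+4\Phi_r^2\Phi_{rr}$, we find
\[
\Dc Q-2mQ=\frac{c_0V^2}s\Bigl((1-2c_0)(1-3c_0)x^2-4(1-3c_0)x+6+O(\alpha(1+x))\Bigr).
\]
The quadratic polynomial has discriminant $-8(1-3c_0)<0$. We fix the numerical constant $\alpha$ so small that the whole expression is at least $c\Phi_r^2/s$.

For the true coefficients we use \eqref{fine} and the bound $W_0\leq1$, which holds in this region. The Hessian changes by $O(\Phi_rr^{-3})$, and $\Dc Q-2mQ$ changes by
\[
O\bigl((s^{-1}+\Phi_r/r)(1+\Phi_r^2r^{-2})\bigr).
\]
Since $s\Phi_r\leq N^{0.6}\ll r^3$, these errors are $o(1/s)$ and $o(\Phi_r^2/s)$, respectively. With $\mathfrak c=c_0/s$, the right side of \eqref{c2} is $O(s^{-2}+\Phi_r^2r^{-2})=o(\Phi_r^2/s)$. So Lemma \ref{carleman} applies.

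Let $u$ be $\psi$ times a cutoff that equals $1$ for $2N^{0.4}\leq r\leq N^{0.6}$ and $s\geq2s_0$. By \eqref{ap2},
\[
e^\Phi(|\psi|+|\nabla\psi|)\leq A\exp\Bigl(CN^{0.9}-D+Vr-\frac{r^2}{64s}\Bigr).
\]
We estimate $Vr-r^2/(64s)$ on the support of $Pu$.
\begin{itemize}
\item For $s\leq2s_0$, it is at most $16V^2s\leq CN^{1-2\beta+39\eta}\leq N^{1-\beta}$.
\item For $r\leq2N^{0.4}$, it is at most $2N^{0.9+20\eta}\leq N^{1-\beta}$.
\item For $r\geq64N^{(1-\eta)/2}$, and in particular for $r\geq N^{0.6}$, it is nonpositive.
\end{itemize}
The last case also controls the term at $s=t_j$, except on $r\leq64N^{(1-\eta)/2}$. That part lies in the reservoir, and $\Phi=o(N^{1-\eta/2})$ there. By our assumption, $e^\Phi|\psi|\leq Ae^{-D}$ on it.

Therefore $\|e^\Phi u\|_{L^2}\leq A\exp(-D+2N^{1-\beta})$. On a neighborhood of the set in the statement, $\Phi\geq Vr\geq cN^{1-\beta+17\eta/2}\gg\Lambda$. The lemma follows.
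\end{proof}

Next we cross the potential barrier. Here it is essential to lose no more than $e^{D+o(\Lambda)}$. Define
\[
\Theta_1(s)=-\Lambda(s/s_1-2)^2,\qquad\Ms_1=\max\Bigl\{Ae^{-\Lambda/7},\ \sup_{0\leq s\leq t_j}e^{\Theta_1}B\Bigr\}.
\]

\begin{lemma}\label{barrier}
For $6\leq r\leq9$ and $|s-2s_1|\leq0.45s_1$, we have
\[
e^{\Theta_1}|\psi|\leq\exp(-N^{1/2+3\eta})\,\Ms_1.
\]
\end{lemma}

\begin{proof}
We work on $3\leq r\leq2R$, $s_1\leq s\leq3s_1$. Define positive functions of $r$ by
\[
\zeta=\frac1{r^2}+\frac1{r\log N},\qquad\omega=N^{1+6\eta}\exp\int_3^r\zeta,\qquad p^2(p^2-W_0)=\omega^2.
\]
Then $\omega\leq CN^{1+6\eta}$, $\omega\leq p^2\leq W_0+\omega\leq C\omega r$, and $|p^{(i)}|\leq C_ipr^{-i}$. Differentiating the equation for $p$ shows that $p'/p$ is a convex combination of $W_0'/(2W_0)\leq1/(2r)$ and $\zeta/2$. Let $\tau=\int_3^r(2p)^{-1}$. Both $\tau$ and $r/p$ are at most $2N^{-4\eta}s_1$. We take
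\[
\Phi=\int_3^rp+\Theta_1(s-\tau),\qquad m=-2p'+\tfrac32p\zeta.
\]

First omit $\Theta_1$, and use the flat metric and the potential $W_0(r)$. Then $Q=\omega^2/p^2$. The eigenvalues of the left side of \eqref{c1} are
\[
3p\zeta\qquad\text{and}\qquad4p/r-4p'+3p\zeta\geq p\zeta,
\]
and
\[
\Dc Q-2mQ=2pQ(2\zeta-2p'/p)+(4p'-3p\zeta)Q=p\zeta Q.
\]
These lower bounds are $r\zeta$ times the natural sizes $p/r$ and $pQ/r$ of the two expressions. They therefore survive any relative errors that are small compared with $r\zeta=r^{-1}+(\log N)^{-1}$ and remain so under the derivatives $r\nabla$ and $(r/p)\partial_s$. There are two such errors.

The term $\Theta_1$ changes $\Phi_r$ and $Q$ to
\[
\Phi_r=p-\frac{\Theta_1'}{2p},\qquad Q=\frac{\omega^2+(\Theta_1')^2/4}{p^2}.
\]
The function $\Theta_1'(s-\tau)$ and its scaled derivatives are $O(N^{-3\eta}\omega)$. So the relative errors are $O(N^{-3\eta})$.

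By \eqref{fine}, passing to the true metric and potential changes $\nabla^2\Phi$ by $O(\sqrt Tpr^{-3})$ and $Q$ by $O(\sqrt Tp^2r^{-2})$. Since $p^4\leq2\omega^2+2\kappa^4r^2$, the relative errors are $O(\sqrt Tr^{-2}+N^{-4\eta})$. This is acceptable for small $T$.

Thus \eqref{c1} holds with $\mathfrak c=p\zeta/2$, and $\Dc Q-2mQ\geq\zeta\omega^2/(2p)$. The right side of \eqref{c2} is $O(1+p^2r^{-2})$. This is $o(\zeta\omega^2/p)$, because $p^2\leq C\omega r$ and $r\leq N^{1/2}$. So Lemma \ref{carleman} applies.

Let $u$ be $\psi$ times a compactly supported cutoff that equals $1$ for $4\leq r\leq R$ and $|s-2s_1|\leq s_1/2$. Note that
\[
\int_3^rp\leq\int_1^r\sqrt{W_0}+CN^{1/2+3\eta}R=\int_1^r\sqrt{W_0}+o(\Lambda).
\]
We bound $e^\Phi(|\psi|+|\nabla\psi|)$ on the support of $Pu$.
\begin{itemize}
\item For $|s-2s_1|\geq s_1/2$, we have $\Theta_1(s-\tau)\leq-\Lambda/5$, and \eqref{ap1} gives the bound $Ae^{-\Lambda/6}$.
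\item For $r\geq R$, Lemma \ref{reservoir} gives the bound $Ae^{-\Lambda/2}$.
\item For $r\leq4$, we have the bound $\Ms_1\exp(\int_3^4p+CN^{1/2})$, because $|\Theta_1(s-\tau)-\Theta_1(s)|\leq CN^{1/2}$ for $r\leq10$.
\end{itemize}
Hence $\|e^\Phi u\|_{L^2}\leq\Ms_1\exp(\int_3^4p+CN^{1/2})$. For $11/2\leq r\leq10$,
\[
\Phi\geq\Theta_1(s)+\int_3^4p+\tfrac32N^{1/2+3\eta}-CN^{1/2},
\]
and the lemma follows.
\end{proof}

\begin{lemma}\label{drop}
For $s\geq2s_1$, we have $B(s)\leq Ae^{-\Lambda/7}$.
\end{lemma}

\begin{proof}
We propagate smallness along chains of balls in $Y_J$, using a weight of the type introduced in \cite{FI} and \cite{LR}. Choose a radius $\varrho$ at which the rescaled metric, in normal coordinates, is $C^2$-close to the Euclidean one on the ball of radius $5$. On the spine and on $r\leq15$, we may take $\varrho$ to be a constant independent of $G$. Indeed, the initial metric on $Y_J$ is locally independent of $G$, and $T$ is chosen after $G$. On the first $j-1$ branches we take $\varrho=\mu^{-C}$.

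Let $|x|$ denote the distance at time $\bar s$ from a point of $\Omega_{10}$, divided by $\varrho$. We claim that there is a numerical $\theta_0\in(0,1)$ with the following property. Let $N^{1/2+2.4\eta}\leq\lambda\leq N$. Suppose that, for $|s-\bar s|\leq2/\kappa$, a solution of \eqref{adj} is bounded by $1$ on $|x|\leq5$ and by $e^{-\lambda}$ on $|x|\leq1$. Then at time $\bar s$ it is bounded by $e^{-\theta_0\lambda}$ on $|x|\leq2$.

To prove the claim, take on $1/4\leq|x|\leq4$
\[
\Phi=\lambda\bigl(e^{-k|x|}-e^{-5k/2}-\kappa^2(s-\bar s)^2\bigr),\qquad m=C_5\varrho^{-2}\lambda ke^{-k|x|}.
\]
For a numerical $C_5$, \eqref{c1} holds with $\mathfrak c=m$. For a large numerical $k$,
\[
4\nabla^2\Phi(\nabla\Phi,\nabla\Phi)-2m|\nabla\Phi|^2\geq\varrho^{-4}\lambda^3k^4e^{-3k|x|}.
\]
All other terms in \eqref{c2} are $O(\mu^C(\lambda^2\kappa+\lambda\kappa^2))=o(\lambda^3)$. Apply Lemma \ref{carleman} with a cutoff equal to $1$ for $1/2\leq|x|\leq3$ and $|s-\bar s|\leq1/\kappa$. We have $\Phi\leq\lambda$ everywhere, and $\Phi\leq0$ where $|x|\geq3$ or $|s-\bar s|\geq1/\kappa$. So the cutoff terms are at most $N^C$. On the other hand, $\Phi$ is at least a numerical positive multiple of $\lambda$ for $|x|\leq9/4$ and $|s-\bar s|\leq N^{-2}$. This proves the claim.

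Every point of $\Omega_{10}$ can be reached from $\{6\leq r\leq9\}$ by a chain of at most
\[
n_*=C_6G^{-1}\log N+\mu^C
\]
such balls, with nonincreasing radii and with $C_6$ independent of $G$. We fix $G$ so that $C_6G^{-1}\log(1/\theta_0)\leq\eta/4$. Then $\theta_0^{n_*}\geq N^{-\eta/2}$.

A chain uses a time interval of length $O(n_*/\kappa)$. On it the metric is nearly constant, and $\Theta_1$ varies by $O(n_*N^{1/2+\eta})=o(\kappa)$. We normalize $\psi$ by its upper bound $\Ms_1e^{-\Theta_1(\bar s)+o(\kappa)}$ on $\Omega_{15}$. By Lemma \ref{barrier} we may start with $\lambda=\frac12N^{1/2+3\eta}$, and then $\lambda$ stays above $N^{1/2+2.4\eta}$ along the chain. We obtain
\[
e^{\Theta_1}|\psi|\leq e^{-\kappa}\Ms_1\qquad\text{on }\Omega_{10}\text{ for }|s-2s_1|\leq0.42s_1.
\]
By Lemma \ref{absorb}, $e^{\Theta_1}B\leq\Ms_1/2$ for $|s-2s_1|\leq0.4s_1$. For all other $s\geq0$ we have $e^{\Theta_1}B\leq Ae^{-0.16\Lambda}\leq\Ms_1/2$. Hence $\Ms_1=Ae^{-\Lambda/7}$. Since $\Theta_1(2s_1)=0$ and $B$ is nonincreasing, the lemma follows.
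\end{proof}

\subsection{Proof of Proposition \ref{obs}}

Suppose that the conclusion fails, so that Lemma \ref{drop} holds. We use a convex weight depending only on time, as in the classical argument of Lees and Protter \cite{LP}. Let $m=C_7\mu^2$ with $C_7$ large, and define $\Theta_2$ on $[s_-,3s_1]$ by
\[
\Theta_2(0)=0,\qquad\Theta_2'=N^{1+2\eta}e^{4ms}.
\]
Then $N^{1+2\eta-o(1)}\leq\Theta_2'\leq2N^{1+2\eta}$ and $\Theta_2\leq o(\Lambda)$. Put
\[
\Ms_2=\sup_{[s_-,3s_1]}e^{\Theta_2}B\geq A>0.
\]

For $s\leq s_-/4$ we have $\Theta_2\leq-N^{1+3\eta/2}$. The choice of $j$ gives
\[
B\leq A_{j+1}\leq e^{6D_{j+1}/5}A\leq\exp(CN^{1+\eta})A.
\]
Together with Lemma \ref{drop}, this shows that
\begin{equation}\label{ends}
e^{\Theta_2}B\leq e^{-\kappa}\Ms_2\qquad\text{for }s\notin(s_-/4,2s_1).
\end{equation}

On $\Omega_{15}\setminus\Omega_{10}$, we have $W\geq c\kappa^2$ and the other coefficients of \eqref{adj} are uniformly bounded. On a coordinate ball $\{|x|\leq\varrho\}$ of fixed radius in this set, the function
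\[
\exp\bigl(-c'\kappa^2(s-\bar s+\kappa^{-1})\bigr)+\exp\bigl(c'\kappa(|x|^2-\varrho^2)\bigr)
\]
is a supersolution if $c'$ is small. It is at least $1$ on the parabolic boundary over $[\bar s-\kappa^{-1},\bar s]$. On that interval $\Theta_2$ varies by $o(\kappa)$. By comparison,
\begin{equation}\label{collar}
e^{\Theta_2}(|\psi|+|\nabla\psi|)\leq e^{-c\kappa}\Ms_2\qquad\text{on }(\Omega_{13}\setminus\Omega_{12})\times[3s_-/4,3s_1].
\end{equation}

For $\Phi=\Theta_2$, condition \eqref{c1} holds with $\mathfrak c=2m$, and
\[
\Dc Q-2mQ=2m\Theta_2'+2mW-\partial_sW\geq m(\Theta_2'+W).
\]
This implies \eqref{c2} on $\Omega_{15}$. Let $u$ be $\psi$ times a cutoff that equals $1$ on $\Omega_{12}\times[s_-/2,5s_1/2]$ and is supported in $\Omega_{13}\times(3s_-/4,3s_1)$. By Lemma \ref{carleman}, \eqref{ends} and \eqref{collar},
\[
e^{\Theta_2}|\psi|\leq e^{-c\kappa}\Ms_2\qquad\text{on }\Omega_{10}\times[s_-/3,2s_1].
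\]
Lemma \ref{absorb} now gives $e^{\Theta_2}B\leq\Ms_2/2$ on $[s_-/4,2s_1]$. With \eqref{ends}, this contradicts the definition of $\Ms_2$.\qed

\section{Proof of Theorem \ref{null}}\label{sec:end}

\subsection{The linear problem}

For $\rho_1\in\Kc$, consider the solution with data \eqref{data}. Let $\mathcal P_{\rho_1}$ be the solution operator, from time $0$ to time $t_{J+1}$, of the corresponding linear equation \eqref{rho}.

\begin{lemma}\label{linear}
There is $\rho_2\in\Kc$ with $\sup|\mathcal P_{\rho_1}(\rho_*+\rho_2)|\leq e^{-D_{J+1}}$.
\end{lemma}

\begin{proof}
Otherwise the compact convex set $\mathcal P_{\rho_1}(\rho_*+\Kc)$ is strictly separated by a measure from the closed ball of radius $e^{-D_{J+1}}$ in $C^0$. By compactness of the set, we may average and smooth this measure. We obtain an invariant solution of \eqref{adj} with $\|\psi(t_{J+1})\|_{L^1}\leq1$ and
\begin{equation}\label{sep}
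\int(\rho_*+\rho_2)\psi(\cdot,0)\,dV_{\gamma_0}>e^{-D_{J+1}}\qquad\text{for all }\rho_2\in\Kc.
\end{equation}
Let $j$ maximize $e^{-6D_j/5}A_j$. Since $w=1$ on the support of $\rho_*$,
\[
\Bigl|\int\rho_*\psi(\cdot,0)\,dV_{\gamma_0}\Bigr|\leq e^{-2D_1}A_1\leq e^{-6D_j/5}A_j.
\]
If $A_j=0$, or if $j=J+1$ (so that $A_j\leq1$), this contradicts \eqref{sep} with $\rho_2=0$.

Otherwise, let $x$ be the point given by Proposition \ref{obs}. By the gradient bound in \eqref{ap2}, on the support of the bump centered at $x$ the function $\psi(\cdot,0)$ keeps its sign and at least half of its size. Let $\rho_2$ be this bump, taken with the opposite sign. Then
\[
\int\rho_2\psi(\cdot,0)\,dV_{\gamma_0}\leq-A_je^{-11D_j/10-o(N_j)}\leq-A_je^{-6D_j/5},
\]
which again contradicts \eqref{sep}.
\end{proof}

\subsection{The nonlinear problem}

As is customary in nonlinear control theory (see \cite{FPZ}), we close the argument with the Kakutani--Fan--Glicksberg theorem \cite{Gl}. It states that a set-valued self-map of a nonempty compact convex subset of a locally convex Hausdorff space has a fixed point, provided that its graph is closed and its values are nonempty and convex.

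Assign to $\rho_1\in\Kc$ the set of all $\rho_2$ satisfying the conclusion of Lemma \ref{linear}. This set is nonempty and convex. The estimates of Proposition \ref{coupled} and uniqueness on the closed manifold $X_J$ show that the solution depends continuously on $\rho_1$. So the graph is closed.

A fixed point gives a solution $(\gamma_J,\rho_Je^{i\vartheta})$ of \eqref{list} on $X_J\times[0,2T]$ with $\rho_J(0)=\rho_*$ on the spine and $|\rho_J(t_{J+1})|\leq e^{-D_{J+1}}$. By the maximum principle,
\[
|\rho_J|\leq e^{-D_{J+1}}\qquad\text{on }X_J\times[T,2T].
\]

The estimates of Proposition \ref{coupled} do not depend on $J$. A subsequence therefore converges smoothly on compact subsets of $X\times[0,2T]$ to a solution of \eqref{list} that obeys the same estimates. In the limit, $\rho(0)\not\equiv0$ and $\rho(T)\equiv0$. It remains to check the properties listed in Theorem \ref{null}.

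Each branch is compact, and on the spine $\gamma(t)$ is uniformly close to $\gamma_0$. Choose a function that equals $j$ on the $j$-th pair of pants and the $j$-th branch, and that interpolates along the cylinders. It is proper, and its gradient and its image under $\Box$ are bounded. Thus each $\gamma(t)$ is complete, and the maximum principle holds for bounded solutions of \eqref{rho} on $X$. Let $T_0\in(0,T]$ be the first time at which $\rho\equiv0$. Then $\rho\equiv0$ at all later times, which proves (1).

Near $r=5$ on the first branch, the warping functions of $\gamma_0$ are $r$, $r^{-1-\delta}$, and $\kappa^{-1}r^{-1/2}(1+o(1))$. By \eqref{sec}, five of the six eigenvalues of its curvature operator are bounded away from zero. As $T$ is small, the same holds for $\gamma(t)$. This proves (2).

Finally, Proposition \ref{coupled} bounds $f$, $\nabla f$, $\nabla^2f$ and $\xi$. Together with Proposition \ref{model}(3), it gives $|\Rm(\gamma)|\leq C$ on the spine and $|\Rm(\gamma)|\leq Ca^{2+2\delta}$ on the branches. We have $|\nabla a|\leq C$, and $a\leq2$ at $r=0$. Hence $a\leq C(1+d_{\gamma(t)}(\cdot,x_0))$ for any point $x_0$ of the spine. Since $2\delta\leq\varepsilon$, this proves (3).\qed

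\end{document}
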